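\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}

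\begin{document}

\title{Big de Rham-Witt cohomology over arbitrary base rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth proper scheme over any commutative ring $R$, and let $S$ be a finite or infinite truncation set. We prove that the relative big de Rham-Witt cohomology of $X$ is computed by a perfect complex of $\W_S(R)$-modules, which commutes with every change of $R$ and $S$ and satisfies Poincar\'e duality. For $\Z$-torsion-free $R$, the cohomology is finitely generated and projective if and only if the de Rham cohomology is flat. Projectivity was proved by Chatzistamatiou for $R$ smooth over $\Z$ and $S$ finite.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth scheme over a commutative ring $R$. If $R$ is a perfect field of characteristic $p$, then Illusie's de Rham-Witt complex computes the crystalline cohomology of $X$ \cite{Il}. Langer and Zink obtained the same result whenever $p$ is nilpotent in $R$ \cite{LZ}.

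Starting from the big de Rham-Witt complex of Hesselholt and Madsen \cite{HM,He}, Chatzistamatiou \cite{Ch} defined a relative complex $\W_S\Omega^*_{X/R}$ for every ring $R$ and every truncation set $S$. Other descriptions of this complex were later given in \cite{CD,Lu}. We are concerned with its hypercohomology
$$
K_S(X/R)=R\Gamma(X,\W_S\Omega^*_{X/R}),\qquad H^i_{dRW}(X/\W_S(R))=H^i(K_S(X/R)).
$$
For $S=\{1\}$ this is de Rham cohomology.

Let $X$ be proper. By \cite[Theorem~2.2.1]{Ch}, the module $H^*_{dRW}(X/\W_S(R))$ is finitely generated, projective and compatible with shrinking $S$, under three assumptions: $R$ is smooth over $\Z$, the set $S$ is finite, and $H^*_{dR}(X/R)$ is flat. As reported in \cite{Ch}, Borger and Kisin had obtained the case $R=\Z[N^{-1}]$. Our main theorem makes none of the three assumptions.

\begin{introthm}[cf.~Theorem~\ref{thm-main}]\label{intro-1}
Let $R$ be any ring, let $X$ be a smooth proper $R$-scheme of relative dimension $\leq d$, and let $S$ be any truncation set. Then $K_S(X/R)$ is quasi-isomorphic to a complex of finitely generated projective $\W_S(R)$-modules in degrees $0,\dots,2d$. For every $R$-algebra $R'$ and every truncation set $T\subset S$ we have
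$$
K_S(X/R)\Lt_{\W_S(R)}\W_T(R')\xr{\cong}K_T(X_{R'}/R').
$$
\end{introthm}

This includes the full ring $\W(R)$ of big Witt vectors. If $p$ is nilpotent in $R$ and $S$ consists of powers of $p$, the theorem amounts to finiteness and base change for crystalline cohomology \cite{BO}. It leads to a criterion for projectivity.

\begin{introthm}[cf.~Theorem~\ref{thm-flat}]\label{intro-2}
In the situation of Theorem~\ref{intro-1}, suppose that $R$ has no $p$-torsion for any prime $p\in S$. Then $H^*_{dRW}(X/\W_S(R))$ is a finitely generated projective $\W_S(R)$-module if and only if $H^*_{dR}(X/R)$ is flat over $R$. In this case
$$
H^*_{dRW}(X/\W_S(R))\otimes_{\W_S(R)}\W_T(R')\xr{\cong}H^*_{dRW}(X_{R'}/\W_T(R'))
$$
for all $R$-algebras $R'$ and all $T\subset S$.
\end{introthm}

The assumption on $R$ cannot be omitted (Example~\ref{example}). Theorem~\ref{thm-flat} also gives the exact condition for rings with torsion that are noetherian or reduced.

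Over the base rings considered in \cite{Ch} we can treat each cohomology group separately, again with no flatness assumption.

\begin{introthm}[cf.~Theorems~\ref{thm-smooth} and~\ref{thm-free}]\label{intro-3}
Let $R$ be smooth over $\Z$ and $X$ smooth and proper over $R$. For all $i$ and all truncation sets $T\subset S$,
$$
H^i_{dRW}(X/\W_S(R))\otimes_{\W_S(R)}\W_T(R)\xr{\cong}H^i_{dRW}(X/\W_T(R)).
$$
The module $H^i_{dRW}(X/\W_S(R))$ is finitely presented and has the same projective dimension as $H^i_{dR}(X/R)$. It is free if $R=\Z[N^{-1}]$ and $H^i_{dR}(X/R)$ is torsion-free.
\end{introthm}

The proof of Theorem~\ref{intro-1} has two parts. For finite $S$ we reduce base change to the case of a polynomial ring. In \cite{LZ,Ch} such a reduction rests on the fact that $d$ is linear over a Frobenius map modulo a power of $p$. To allow torsion in $R$, we refine this fact to a strict module structure on the cone of multiplication by $p$. Base change then shows that every geometric fibre of $K_S(X/R)$ is the de Rham cohomology of a geometric fibre of $X$, and perfectness follows.

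For infinite $S$ there is an additional difficulty. The kernels of the maps $\W_S(R)\to\W_T(R)$ need not lie in the Jacobson radical, so Nakayama's lemma does not lift generators. We lift them by Forster's method \cite{Fo}, using that the dimension of $\W_T(R)$ is bounded independently of the finite set $T$ when $R$ is finitely generated. Related results on perfect complexes over adic limits and over products of rings are due to Bhatt \cite{Bh}.

Poincar\'e duality is proved in \cite[Corollary~3.3.7]{Ch} under the three assumptions above, for projective $X$, and conditionally on duality for de Rham cohomology. We prove it in general.

\begin{introthm}[cf.~Theorem~\ref{thm-duality}]\label{intro-4}
Let $R$ and $S$ be arbitrary, and let $X$ be smooth and proper over $R$ of pure relative dimension $d$. There is a trace map $\Tr:K_S(X/R)\to\W_S(R)[-2d]$ for which the cup product induces an isomorphism
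$$
K_S(X/R)\xr{\cong}R\Hom_{\W_S(R)}(K_S(X/R),\W_S(R))[-2d].
$$
The trace commutes with base change, and the Frobenius operators satisfy $\Tr\circ\phi_n=n^dF_n\circ\Tr$ on $H^{2d}$.
\end{introthm}

As in the treatment of relative de Rham cohomology in \cite[Tag~0FK4]{St}, duality is deduced from the K\"unneth formula and the class of the diagonal.

\tableofcontents

\section{Relative de Rham-Witt complexes}

\subsection{Witt vectors and the relative complex}

\subsubsection{}
Rings are commutative. Truncation sets are non-empty, but we put $\W_\emptyset=0$ in formulas. We write $S/n=\{s\mid ns\in S\}$. For a prime $p$, we let $S_p$ be the set of powers of $p$ in $S$, and $W_n=\W_{\{1,p,\dots,p^{n-1}\}}$. The ghost components are denoted by $gh_m$.

Let $A$ be an $R$-algebra. For finite $S$, the differential graded $\W_S(R)$-algebra $\W_S\Omega^*_{A/R}$ is a quotient of $\Omega^*_{\W_S(A)/\W_S(R)}$ with $\W_S(A)$ in degree zero \cite[Lemma~1.2.2]{Ch}. In particular, the restriction maps are surjective. For $S=\{1\}$ it equals $\Omega^*_{A/R}$. For infinite $S$ it is defined as the limit over the finite truncation sets
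$$
S(j):=S\cap\{1,\dots,j\}.
$$
The Frobenius $F_n:\W_S\Omega^*_{A/R}\to\W_{S/n}\Omega^*_{A/R}$ is a map of graded rings with
$$
dF_n=nF_nd,\qquad F_nd[a]=[a]^{n-1}d[a].
$$
Hence $\phi_n$, defined as $n^qF_n$ in degree $q$, is a map of differential graded rings.

\subsubsection{}
We use the following known results. In (A) and (B) the set $S$ is finite.

\begin{itemize}
\item[(A)] Let $P\to A$ be an \'etale map of $R$-algebras. Then $\W_S(P)\to\W_S(A)$ is \'etale, and
\begin{align*}
\W_S(A)\otimes_{\W_S(P)}\W_S\Omega^q_{P/R}&\xr{\cong}\W_S\Omega^q_{A/R},\\
\W_S(A)\otimes_{\W_S(P),F_n}\W_T(P')&\xr{\cong}\W_T(A\otimes_PP')
\end{align*}
for all $P$-algebras $P'$ and all $T\subset S/n$. This is due to van der Kallen, Borger and Hesselholt; see \cite[1.1.3, 1.1.4, 1.2.8]{Ch}.

\item[(B)] The formation of $\W_S\Omega^*_{A/R}$ commutes with $\otimes_\Z\Z_{(p)}$. If $R$ is a $\Z_{(p)}$-algebra, then the maps $\phi_m$, followed by restriction, give an isomorphism of differential graded rings
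$$
\W_S\Omega^*_{A/R}\xr{\cong}\prod_{m\in S,\ p\nmid m}\W_{(S/m)_p}\Omega^*_{A/R},
$$
and the factors are the complexes of Langer and Zink. See \cite[\S1.2]{HM} and \cite[1.2.5--1.2.7]{Ch}; we use $\phi_m$ in place of $F_m$ so that the differentials match. Consequently, if $R$ is any ring in which the elements of $S$ are invertible, then $\W_S\Omega^*_{A/R}\cong\prod_{m\in S}\Omega^*_{A/R}$.

\item[(C)] For every $\Z_{(p)}$-algebra $R$, the map
$$
\Omega^*_{W_n(R)[x_1,\dots,x_r]/W_n(R)}\to W_n\Omega^*_{R[x_1,\dots,x_r]/R},\qquad x_i\mapsto[x_i],
$$
is a quasi-isomorphism \cite[\S2 and proof of Theorem~3.5]{LZ}.

\item[(D)] If $p$ is nilpotent in $R$ and $X/R$ is smooth, then
$$
R\Gamma(X,W_n\Omega^*_{X/R})\cong R\Gamma_{crys}(X/W_n(R)),
$$
naturally in $X/R$ and $n$, and $\phi_p$ corresponds to the crystalline Frobenius \cite[\S3]{LZ}. If $\tilde X$ is a smooth lifting of $X$ to $W_n(R)$, the right hand side is $R\Gamma_{dR}(\tilde X/W_n(R))$ \cite[Corollary~7.4]{BO}.
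\end{itemize}

\subsubsection{}
Let $X$ be a separated quasi-compact $R$-scheme. For finite $S$, the modules $\W_S\Omega^q_{A/R}$ glue by (A) to a quasi-coherent sheaf on the scheme $\W_S(X)$ \cite[1.2.11]{Ch}. Thus $\Spec A\mapsto\W_S\Omega^q_{A/R}$ defines a Zariski sheaf on $X$ without higher cohomology on affine opens. The same holds for infinite $S$, because the restriction maps are surjective.

Therefore $K_S(X/R)$ is represented by the alternating \v{C}ech complex of any finite affine covering of $X$. For finite $S$ it agrees with $R\Gamma(\W_S(X),\W_S\Omega^*_{X/R})$, the definition used in \cite{Ch}. For a fixed covering we have
$$
K_S(X/R)=\varprojlim_jK_{S(j)}(X/R),
$$
with termwise surjective transition maps, so this is also the derived limit.

\begin{definition}
A \emph{ghost point} $(m,k)$ of $\W_S(R)$ consists of a map from $R$ to an algebraically closed field $k$ and an element $m\in S$ that is invertible in $k$. We regard $k$ as a $\W_S(R)$-algebra via $gh_m$.
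\end{definition}

The next lemma is a variant of \cite[Lemma~1.1.9]{Ch}.

\begin{lemma}\label{lemma-points}
If $S$ is finite, then every prime ideal of $\W_S(R)$ is the kernel of the map $\W_S(R)\to k$ attached to a ghost point.
\end{lemma}
\begin{proof}
Let $k$ be an algebraic closure of the residue field. Let $p$ be its characteristic if that is positive, and a prime outside $S$ otherwise. By (B), the map to $k$ factors through one factor $\W_{(S/m)_p}(R\otimes\Z_{(p)})$, where $p\nmid m$. If $p\notin S$, this factor is $R\otimes\Z_{(p)}$. If $k$ has characteristic $p$, the identity $V_p(a)^2=pV_p(a^2)$ shows that the map factors further through $R\otimes\Z_{(p)}$. In both cases the resulting map $\W_S(R)\to R\otimes\Z_{(p)}$ is $gh_m$.
\end{proof}

\subsection{Finiteness}

Part (ii) of the next proposition is contained in \cite[Proposition~1.3.1]{Ch} when $R$ and $X$ are flat. The argument does not need flatness.

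\begin{proposition}\label{prop-finite}
Let $R$ be a finitely generated $\Z$-algebra and let $S$ be finite.
\begin{itemize}
\item[(i)] The ring $\W_S(R)$ is finitely generated over $\Z$, of dimension $\leq\dim R$.
\item[(ii)] If $X/R$ is proper, then $K_S(X/R)$ is bounded and has finitely generated cohomology.
\end{itemize}
\end{proposition}
\begin{proof}
For (i). The kernels of the maps $\W_S(R)\to\W_{S(j)}(R)$ form a finite filtration. Its graded pieces are copies of $R$ on which $\W_S(R)$ acts via $gh_m$, for $m\in S$. Let $a_1,\dots,a_r$ generate $R$. Since $gh_m[a_i]=a_i^m$, each piece is finite over the subring generated by the $[a_i]$. Hence $\W_S(R)$ is finitely generated and each $gh_m$ is finite. The bound on the dimension follows from Lemma~\ref{lemma-points}.

For (ii). By (i), $\W_S(X)$ is of finite type over $\Z$. It receives a finite surjective map from $\coprod_{m\in S}X$, which is proper over $\W_S(R)$. So $\W_S(X)$ is proper over $\W_S(R)$; see also \cite[Proposition~16.13]{Bo}. The sheaves $\W_S\Omega^q_{X/R}$ are quotients of $\Omega^q_{\W_S(X)/\W_S(R)}$. They are therefore coherent, and zero for $q\gg0$.
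\end{proof}

\section{De Rham-Witt cohomology}

\subsection{Base change for finite truncation sets}

\begin{thm}\label{thm-bc}
Let $R\to R'$ be any ring homomorphism and let $T\subset S$ be finite truncation sets. If $X$ is a smooth, separated and quasi-compact $R$-scheme, then
$$
K_S(X/R)\Lt_{\W_S(R)}\W_T(R')\to K_T(X_{R'}/R')
$$
is a quasi-isomorphism.
\end{thm}
\begin{proof}
Using \v{C}ech complexes, we may assume that $X=\Spec A$ with $A$ \'etale over $P=R[x_1,\dots,x_r]$. Write $A'=A\otimes_RR'$ and $P'=P\otimes_RR'$. Choose a free resolution $L$ of the $\W_S(R)$-module $\W_T(R')$, and set
$$
C(A)=\operatorname{Cone}\bigl(\W_S\Omega^*_{A/R}\otimes_{\W_S(R)}L\to\W_T\Omega^*_{A'/R'}\bigr).
$$
This is a differential graded $\W_S\Omega^*_{A/R}$-module, functorial in $A$. We have to show that it is acyclic.

\emph{Step 1: The cohomology of $C(A)$ is torsion.} Localize at a prime $p\notin S$. By (B), the map in question becomes a product, indexed by $T$, of copies of the localization of $\Omega^*_{A/R}\Lt_RR'\to\Omega^*_{A'/R'}$. This is a quasi-isomorphism, since the $\Omega^q_{A/R}$ are flat over $R$.

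\emph{Step 2: $C(P)$ is acyclic.} We may localize at an arbitrary prime $p$. By (B) we have to consider the maps
$$
W_n\Omega^*_{P/R}\Lt_{W_n(R)}W_{n'}(R')\to W_{n'}\Omega^*_{P'/R'},\qquad 0\leq n'\leq n.
$$
By (C), these are the base change maps for the de Rham complex of a polynomial ring over $W_n(R)$. That complex is bounded and termwise free, so they are quasi-isomorphisms.

\emph{Step 3: Every prime $p$ acts bijectively on the cohomology of $C(A)$.} Let $\Gamma=\Z\oplus\Z\epsilon$ be the differential graded ring with $\deg\epsilon=-1$, $\epsilon^2=0$ and $d\epsilon=p$. Then $\Gamma\otimes_\Z C(A)$ is the cone of $p$ on $C(A)$. The finite truncation set $U=S\cup pS$ satisfies $U/p=S$. Define
$$
\theta:\W_U(A)\to\Gamma\otimes_\Z\W_S\Omega^*_{A/R},\qquad\theta(a)=1\otimes F_pa-\epsilon\otimes F_pda.
$$
This map takes values in degree zero, and it is a ring homomorphism by the Leibniz rule. Since $dF_p=pF_pd$ and $d^2=0$,
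$$
d\theta(a)=1\otimes(dF_pa-pF_pda)+\epsilon\otimes dF_pda=0.
$$
Thus $\theta$ makes $\Gamma\otimes C(A)$ a complex of $\W_U(A)$-modules. The construction is functorial, so we obtain a map of complexes
\begin{equation}\label{eq-linear}
\W_U(A)\otimes_{\W_U(P)}\bigl(\Gamma\otimes C(P)\bigr)\to\Gamma\otimes C(A).
\end{equation}

We claim that \eqref{eq-linear} is bijective. For this we may forget the differentials. Then $\epsilon\otimes C(A)$ is a submodule of $\Gamma\otimes C(A)$, and $\W_U(A)$ acts via $F_p$ on this submodule and on the quotient. The same holds for $P$. As $\W_U(A)$ is flat over $\W_U(P)$, it suffices to show that
$$
\W_U(A)\otimes_{\W_U(P),F_p}C(P)^i\to C(A)^i
$$
is bijective. By (A), the source equals $\W_S(A)\otimes_{\W_S(P)}C(P)^i$. The module $C(P)^i$ is a direct sum of modules of the form $\W_S\Omega^q_{P/R}$ and $\W_T\Omega^q_{P'/R'}$. For the first kind we apply (A) to $P\to A$. For the second we use $\W_S(A)\otimes_{\W_S(P)}\W_T(P')=\W_T(A')$ and apply (A) to $P'\to A'$. This proves the claim.

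By Step 2 and flatness, the source of \eqref{eq-linear} is acyclic, which completes Step 3. So the cohomology of $C(A)$ is a $\Q$-vector space, and it vanishes by Step 1.
\end{proof}

\begin{corollary}\label{cor-fibres}
Let $X$ and $S$ be as in Theorem~\ref{thm-bc}, and let $(m,k)$ be a ghost point. The map
$$
\W_S\Omega^*_{X/R}\xr{\phi_m}\W_{S/m}\Omega^*_{X/R}\to\Omega^*_{X_k/k}
$$
induces an isomorphism $K_S(X/R)\Lt_{\W_S(R)}k\cong R\Gamma_{dR}(X_k/k)$. It is compatible with pull-backs and cup products.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm-bc} we may assume $R=k$. Choose $p$ as in the proof of Lemma~\ref{lemma-points}. Then $gh_m$ is the projection onto the factor $\W_{(S/m)_p}(k)$ in (B), followed by restriction to $\{1\}$. Apply (B) to the projection and Theorem~\ref{thm-bc} to the restriction. The last assertion holds because $\phi_m$ is a natural map of differential graded rings.
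\end{proof}

\subsection{Perfectness}

\subsubsection{}\label{section-amplitude}
We call a complex $K$ over a ring $\Lambda$ \emph{perfect of amplitude $[a,b]$} if it is quasi-isomorphic to a complex of finitely generated projective modules in degrees $a,\dots,b$. Its \emph{fibres} are the complexes $K\Lt_\Lambda k$, for homomorphisms from $\Lambda$ to fields $k$.

We recall a standard test. Suppose that $K$ is perfect, or that $\Lambda$ is noetherian and $K$ is bounded with finitely generated cohomology. Then $K$ is perfect of amplitude $[a,b]$ if and only if the cohomology of all fibres lies in degrees $[a,b]$. This is seen by taking minimal free resolutions over the local rings of $\Lambda$.

The following lemma is a relative form of Forster's bound \cite{Fo}, and the proof follows his.

\begin{lemma}\label{lemma-forster}
Let $\Lambda$ be a noetherian ring of dimension $\leq e$, let $I$ be an ideal, and let $M$ be a finitely generated module with
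$$
\mu_{\mf p}(M):=\dim_{\kappa(\mf p)}M\otimes_\Lambda\kappa(\mf p)\leq r
$$
for all primes $\mf p$. Set $N=r+e$. Then any $N$ elements that generate $M/IM$ can be lifted to generators of $M$.
\end{lemma}
\begin{proof}
We choose the lifts $x_1,\dots,x_N$ successively, in such a way that $M_i=M/(x_1,\dots,x_i)$ satisfies
\begin{equation}\label{eq-forster}
\mu_{\mf p}(M_i)+\dim\Lambda/\mf p\leq N-i\qquad\text{for all }\mf p\in\operatorname{Supp}(M_i)\setminus V(I).
\end{equation}
This holds for $i=0$. Suppose that it holds for some $i<N$. A prime $\mf p$ for which \eqref{eq-forster} is an equality is minimal in the closed set $\{\mf q\mid\mu_{\mf q}(M_i)\geq\mu_{\mf p}(M_i)\}$, since a smaller prime in this set would violate \eqref{eq-forster}. So there are finitely many such primes $\mf p_1,\dots,\mf p_t$. Order them so that $\mf p_u\not\subset\mf p_v$ for $u<v$.

Start with any lift $x$ of the next generator, and run through $v=1,\dots,t$. If $x$ vanishes in $M_i\otimes\kappa(\mf p_v)$, replace it by $x+cy$, where $y\in M$ does not vanish there and $c\in I\mf p_1\cdots\mf p_{v-1}\setminus\mf p_v$. The resulting lift $x_{i+1}$ is non-zero in every $M_i\otimes\kappa(\mf p_v)$. This gives \eqref{eq-forster} for $i+1$.

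For $i=N$ we find that $M_N$ is supported in $V(I)$. Since $M_N=IM_N$, it is zero.
\end{proof}

\begin{proposition}\label{prop-limit}
Let $\Lambda$ be the limit of a tower of surjections $\Lambda_{j+1}\to\Lambda_j$ between noetherian rings of dimension $\leq e$. Let $C$ be the limit of a tower of complexes $C_j$ of $\Lambda_j$-modules, with termwise surjective transition maps. Suppose that there are $a,b,r$ such that, for all $j$:
\begin{enumerate}
\item $C_j$ is perfect of amplitude $[a,b]$,
\item $C_{j+1}\Lt_{\Lambda_{j+1}}\Lambda_j\to C_j$ is a quasi-isomorphism,
\item all cohomology groups of all fibres of $C_j$ have dimension $\leq r$.
\end{enumerate}
Then $C$ is perfect of amplitude $[a,b]$, and $C\Lt_\Lambda\Lambda_j\to C_j$ is a quasi-isomorphism for all $j$.
\end{proposition}
\begin{proof}
Set $M_j=H^b(C_j)$ and $N=r+e$. Then $M_{j+1}\otimes\Lambda_j=M_j$ and $\mu_{\mf p}(M_j)\leq r$. Lemma~\ref{lemma-forster}, applied first to $M_1$ with the unit ideal, gives compatible surjections $u_j:\Lambda_j^N\to M_j$. The map $H^b(C)\to\varprojlim M_j$ is onto by the Milnor sequence. Hence the $u_j$ are induced by a map of complexes $\Lambda^N[-b]\to C$.

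We use induction on $b-a$. If $a<b$, the cones of $\Lambda_j^N[-b]\to C_j$ satisfy our assumptions with $a$, $b-1$ and $r+N$. Their limit is the cone of $\Lambda^N[-b]\to C$. The conclusion holds for this cone and for $\Lambda^N[-b]$, and therefore for $C$.

Let $a=b$. Then the $M_j$ are projective, and $C$ is quasi-isomorphic to $(\varprojlim M_j)[-b]$. Every section $s_j$ of $u_j$ lifts to a section of $u_{j+1}$: if $s'$ is any linear lift of $s_j$ and $t$ is any section of $u_{j+1}$, take $s'+t(1-u_{j+1}s')$. For compatible sections, the $s_ju_j$ define an idempotent matrix over $\Lambda$. Its image is $\varprojlim M_j$, and over $\Lambda_j$ its image is $M_j$.
\end{proof}

\begin{thm}\label{thm-main}
Let $R$ be a ring, $X$ a smooth proper $R$-scheme of relative dimension $\leq d$, and $S$ a truncation set. Then $K_S(X/R)$ is perfect of amplitude $[0,2d]$ over $\W_S(R)$. For all $R\to R'$ and all $T\subset S$, the map
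$$
K_S(X/R)\Lt_{\W_S(R)}\W_T(R')\to K_T(X_{R'}/R')
$$
is a quasi-isomorphism.
\end{thm}
\begin{proof}
\emph{Step 1: $R$ is finitely generated and $S$ is finite.} By Lemma~\ref{lemma-points} and Corollary~\ref{cor-fibres}, every fibre of $K_S(X/R)$ becomes some $R\Gamma_{dR}(X_k/k)$ after a field extension. Thus $K_S(X/R)$ is perfect of amplitude $[0,2d]$, by Proposition~\ref{prop-finite} and \ref{section-amplitude}. The complexes $R\Gamma_{dR}(X_k/k)$ are fibres of the single perfect complex $K_{\{1\}}(X/R)$. So their Betti numbers are bounded independently of $S$.

\emph{Step 2: $R$ is finitely generated and $S$ is arbitrary.} By Step 1, Theorem~\ref{thm-bc} and Proposition~\ref{prop-finite}(i), we can apply Proposition~\ref{prop-limit} to the tower $K_{S(j)}(X/R)$. Hence $K=K_S(X/R)$ is perfect of amplitude $[0,2d]$, and $K\Lt\W_{S(j)}(R)=K_{S(j)}(X/R)$. Tensoring with a perfect complex commutes with derived limits. For arbitrary $R'$ and $T$, Theorem~\ref{thm-bc} therefore gives
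$$
K\Lt\W_T(R')=R\varprojlim_j\bigl(K\Lt\W_{T(j)}(R')\bigr)=R\varprojlim_jK_{T(j)}(X_{R'}/R')=K_T(X_{R'}/R').
$$

\emph{Step 3: The general case.} Write $X=X_0\otimes_{R_0}R$, where $R_0$ is finitely generated and $X_0/R_0$ is smooth and proper of relative dimension $\leq d$. By Step 2, both $K_S(X/R)$ and $K_T(X_{R'}/R')$ are obtained from $K_S(X_0/R_0)$ by base change. Both assertions follow.
\end{proof}

In particular, for proper $X$, Corollary~\ref{cor-fibres} holds for infinite $S$ too.

\begin{corollary}\label{cor-kunneth}
Let $R$ and $S$ be arbitrary.
\begin{itemize}
\item[(i)] A morphism of perfect complexes over $\W_S(R)$ is an isomorphism if its fibres at all ghost points are isomorphisms.
\item[(ii)] For smooth proper $R$-schemes $X$ and $Y$, the product induces an isomorphism
$$
K_S(X/R)\Lt_{\W_S(R)}K_S(Y/R)\xr{\cong}K_S(X\times_RY/R).
$$
\end{itemize}
\end{corollary}
\begin{proof}
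For (i), let $C$ be the cone. By Lemma~\ref{lemma-points}, all fibres of the perfect complex $C\Lt\W_{S(j)}(R)$ vanish, so this complex is acyclic. The derived limit over $j$ is $C$. By (i) and Corollary~\ref{cor-fibres}, statement (ii) reduces to the K\"unneth formula for de Rham cohomology over a field.
\end{proof}

\subsection{Flatness}

\subsubsection{}
Let $K$ be represented by a bounded complex $P$ of finitely generated projective modules, and let $Q^i$ be the cokernel of $P^{i-1}\to P^i$. There are exact sequences
\begin{equation}\label{eq-Q}
0\to H^i(K)\to Q^i\to P^{i+1}\to Q^{i+1}\to0.
\end{equation}
Descending induction on $i$ shows that the following are equivalent: all $H^i(K)$ are flat; all $H^i(K)$ are finitely generated and projective; all $Q^i$ are projective. We then call $K$ \emph{split}. The cohomology of a split complex commutes with every base change, and every base change of it is split.

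In this subsection $X$ is a smooth proper $R$-scheme.

\begin{lemma}\label{lemma-split-limit}
If $K_{S(j)}(X/R)$ is split for all $j$, then $K_S(X/R)$ is split.
\end{lemma}
\begin{proof}
A map $f$ of finitely generated projective modules has projective cokernel if and only if $fhf=f$ for some linear map $h$. Let $f$ be a differential of a complex $P$ representing $K_S(X/R)$, and let $f_j$ be its reduction to $\W_{S(j)}(R)$. By Theorem~\ref{thm-main} there are $t_j$ with $f_jt_jf_j=f_j$. Given $h_j$ with $f_jh_jf_j=f_j$, choose a lift $h'$ of $h_j$ and put
$$
h_{j+1}=h'+t_{j+1}(f_{j+1}-f_{j+1}h'f_{j+1})t_{j+1}.
$$
This lifts $h_j$ and satisfies $f_{j+1}h_{j+1}f_{j+1}=f_{j+1}$. Take $h=\varprojlim h_j$.
\end{proof}

\begin{lemma}\label{lemma-split-descent}
Let $S$ be finite and let $R\to\prod_\lambda R_\lambda$ be injective. If $H^*_{dR}(X/R)$ is flat and every $K_S(X_{R_\lambda}/R_\lambda)$ is split, then $K_S(X/R)$ is split.
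\end{lemma}
\begin{proof}
After writing $R$ as a finite product, we may assume that each $H^i_{dR}(X/R)$ has constant rank $b_i$. By Lemma~\ref{lemma-points} and Corollary~\ref{cor-fibres}, all fibres of $K_S(X/R)$ then have Betti numbers $b_i$. Represent $K_S(X/R)$ by $P$ as above. The formation of $Q^i$ commutes with base change. Applying \eqref{eq-Q} to the fibres, we see by descending induction that $\mf p\mapsto\mu_{\mf p}(Q^i)$ is locally constant on $\Spec\W_S(R)$.

Consider the direct factor $\Lambda$ of $\W_S(R)$ on which this function has the value $c$, and the corresponding factors $\Lambda_\lambda$ of $\W_S(R_\lambda)$. Over $\Lambda$, the $c$-th Fitting ideal of $Q^i$ is the unit ideal. Over each $\Lambda_\lambda$ the module becomes projective of rank $c$, so the $(c-1)$-th Fitting ideal maps to zero there. Since $\Lambda\to\prod\Lambda_\lambda$ is injective, this ideal is zero. Hence $Q^i$ is projective.
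\end{proof}

\begin{thm}\label{thm-flat}
Let $S$ be any truncation set. Let $(R_\lambda)$ be a family of $R$-algebras such that a prime $p_\lambda\in S$ is nilpotent in $R_\lambda$, and such that
\begin{equation}\label{eq-injective}
R\to R[S^{-1}]\times\prod_\lambda R_\lambda
\end{equation}
is injective. The following are equivalent.
\begin{itemize}
\item[(a)] $H^*_{dRW}(X/\W_S(R))$ is a finitely generated projective $\W_S(R)$-module.
\item[(b)] $H^*_{dR}(X/R)$ is flat over $R$, and $H^*_{crys}(X_{R_\lambda}/W_n(R_\lambda))$ is flat over $W_n(R_\lambda)$ for all $\lambda$ and all $n$ with $p_\lambda^{n-1}\in S$.
\end{itemize}
If they hold, then for all $R\to R'$ and all $T\subset S$,
$$
H^*_{dRW}(X/\W_S(R))\otimes_{\W_S(R)}\W_T(R')\xr{\cong}H^*_{dRW}(X_{R'}/\W_T(R')).
$$
\end{thm}
\begin{proof}
Condition (a) says that $K_S(X/R)$ is split. By Theorem~\ref{thm-main} it implies the last assertion, and hence (b) by (D).

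Assume (b), and let $T\subset S$ be finite. By (B), the complex $K_T$ over $R[S^{-1}]$ is a product of copies of $R\Gamma_{dR}$. By (B) and (D), the complex $K_T$ over $R_\lambda$ is a product of complexes $R\Gamma_{crys}(X_{R_\lambda}/W_n(R_\lambda))$ with $p_\lambda^{n-1}\in S$. All of these are split. So $K_T(X/R)$ is split by Lemma~\ref{lemma-split-descent}, and Lemma~\ref{lemma-split-limit} gives (a).
\end{proof}

\subsubsection{}\label{section-families}
The map \eqref{eq-injective} is injective in each of the following cases.
\begin{enumerate}
\item $R$ has no $p$-torsion for any prime $p\in S$, and the family is empty. This gives Theorem~\ref{intro-2}.
\item $R$ is reduced, and the $R_\lambda$ are algebraic closures of the residue fields at those minimal primes whose residue characteristic lies in $S$. Indeed, the kernel of $R\to R[S^{-1}]$ is contained in all other minimal primes.
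\item $R$ is noetherian, and the family consists of the rings $R/p^{a_p}$ for the primes $p\in S$, where $p^{a_p}$ kills the $p$-power torsion of $R$. Indeed, an element of the kernel is a sum of $p$-power torsion elements $x_p$ with $p\in S$. Each $x_\ell$ with $\ell\neq p$ lies in $p^{a_p}R$, hence so does $x_p$. But $p^{a_p}R$ has no $p$-torsion.
\end{enumerate}

\begin{example}\label{example}
The crystalline condition in Theorem~\ref{thm-flat} is not automatic. Let $k=\bar\F_p$, $W=W(k)$ and $G=\Z/p^a$ with $a\geq1$. The Godeaux--Serre construction provides a smooth complete intersection surface $Z$ over $W$ on which $G$ acts freely \cite[\S4.2]{Ra}. Set $Y=Z/G$.

We have $H^1_{dR}(Z/W)=0$, and $H^2_{dR}(Z/W)$ is free. By the Hochschild--Serre spectral sequence, $H^1_{dR}(Y/W)=0$ and the torsion of $H^2_{dR}(Y/W)$ is $H^2(G,W)=W/p^a$. By Poincar\'e duality, the only other torsion is a copy of $W/p^a$ in degree $3$. Thus $R\Gamma_{dR}(Y/W)$ is a sum of shifted free modules and two shifts of $[W\xr{p^a}W]$.

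Let $R=W/p^a$ and $X=Y_R$. Then $H^*_{dR}(X/R)$ is free. The Frobenius of $W$ defines a section $W\to W_2(W)$, and the base change of $Y$ along $W\to W_2(W)\to W_2(R)$ lifts $X$. By (D), $H^*_{dRW}(X/W_2(R))$ has $W_2(R)/p^a$ as a direct summand. The second Witt component of $p^a$ is $p^{a-1}-p^{ap-1}$, which is non-zero in $R$. So $p^a$ is a non-zero nilpotent element of $W_2(R)$, and this summand is not flat.
\end{example}

\begin{remark}
For $a\geq2$, the module $H^*_{crys}(X_k/W_2(k))$ in this example is free. So for finite $S$, the rings $R/p^{a_p}$ in \ref{section-families}(3) cannot be replaced by residue fields. We do not know whether they can when $S$ is the set of all positive integers.
\end{remark}

\subsection{Smooth base rings}

\begin{thm}\label{thm-smooth}
Let $R$ be a smooth $\Z$-algebra and $X$ a smooth proper $R$-scheme. Fix $i$, and write $M_S=H^i_{dRW}(X/\W_S(R))$ and $H=H^i_{dR}(X/R)$. For every truncation set $S$, the module $M_S$ has a finite resolution by finitely generated projective modules, and its projective dimension equals that of $H$. For all $T\subset S$,
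$$
M_S\Lt_{\W_S(R)}\W_T(R)\xr{\cong}M_T.
$$
\end{thm}
\begin{proof}
\emph{Step 1: Completions.} This step follows \cite[\S2.2]{Ch}; the additional point is the flatness of the map $\rho$ below. Let $\mf m\subset R$ be a maximal ideal with residue field $k$ of characteristic $p$. Put $R_j=R/\mf m^j$ and $\hat R=\varprojlim R_j$. The ring $\hat\Lambda=W_n(\hat R)=\varprojlim W_n(R_j)$ is the completion of $W_n(R)$ at the preimage of $\mf m$ \cite[Lemma~2.2.2 and its proof]{Ch}.

Since $\hat R\cong W(k)[[t_1,\dots,t_r]]$, it has a finite flat Frobenius lift $\sigma$, given by the Frobenius of $W(k)$ and $t_\nu\mapsto t_\nu^p$. Let $\rho:\hat R\to W_n(\hat R)$ be the ring homomorphism with $gh_{p^s}\circ\rho=\sigma^s$. As $\hat R$-modules, the graded pieces of the $V$-filtration on $W_n(\hat R)$ are the modules $\sigma^s_*\hat R$. Hence $\rho$ is flat, for every $n$.

Consider the perfect $\hat\Lambda$-complexes
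$$
E=K_{\{1,p,\dots,p^{n-1}\}}(X/R)\Lt_{W_n(R)}\hat\Lambda,\qquad E'=R\Gamma_{dR}(X/R)\Lt_{R,\rho}\hat\Lambda.
$$
The scheme $X\otimes_{R,\rho}W_n(R_j)$ lifts $X_{R_j}$. By Theorem~\ref{thm-bc} and (D), the base changes $E_j$ and $E'_j$ to $W_n(R_j)$ are therefore isomorphic. Since $W_n(R_j)$ is a finite ring, there are only finitely many isomorphisms $E_j\to E'_j$ in the derived category. So we can choose a compatible system of them. By the Milnor sequence it comes from a morphism $E\to E'$, which is an isomorphism by Nakayama's lemma. By flatness we obtain
\begin{equation}\label{eq-local}
M_{\{1,p,\dots,p^{n-1}\}}\otimes_{W_n(R)}\hat\Lambda\cong H\otimes_{R,\rho}\hat\Lambda.
\end{equation}

\emph{Step 2: Finite $S$.} The maximal ideals of $\W_S(R)$ have finite residue fields. By (B) and the proof of Lemma~\ref{lemma-points}, the completion at such an ideal is a ring $\hat\Lambda$ as in Step 1, with $n=\#(S/m)_p$ for some $m$ prime to $p$. After base change to $\hat\Lambda$, the module $M_S$ becomes \eqref{eq-local}, and $\W_T(R)$ becomes $W_{n'}(\hat R)$ with $n'=\#(T/m)_p$.

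As $R$ is regular of finite dimension, $H$ has a finite resolution $P$ by finitely generated projective modules. Choose $P$ of minimal length $c$. Since $\rho$ is flat for both $n$ and $n'$, the complex $P\otimes_{R,\rho}\hat\Lambda$ is a resolution of \eqref{eq-local}, and it remains a resolution after tensoring with $W_{n'}(\hat R)$. It follows that:
\begin{itemize}
\item $M_S$ is perfect of amplitude $[-c,0]$,
\item the Betti numbers of its fibres are bounded by the ranks of the terms of $P$,
\item $\operatorname{Tor}_q^{\W_S(R)}(M_S,\W_T(R))=0$ for $q>0$.
\end{itemize}
The last statement holds for every $i$. Hence Theorem~\ref{thm-bc} gives $M_S\Lt\W_T(R)=M_T$.

\emph{Step 3: Arbitrary $S$.} By Step 2, the transition maps of the tower $M_{S(j)}$ are surjective for every $i$. Thus $M_S=\varprojlim M_{S(j)}$. Proposition~\ref{prop-limit} shows that $M_S$ is perfect of amplitude $[-c,0]$ and that $M_S\Lt\W_{S(j)}(R)=M_{S(j)}$. Therefore $M_S\Lt\W_T(R)=R\varprojlim M_{T(j)}=M_T$. The case $T=\{1\}$ shows that the projective dimension of $M_S$ is at least that of $H$.
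\end{proof}

\begin{thm}\label{thm-free}
In the situation of Theorem~\ref{thm-smooth}, suppose that $R=\Z[N^{-1}]$ and that $H$ is torsion-free. Then $M_S$ is a free $\W_S(R)$-module for every truncation set $S$.
\end{thm}
\begin{proof}
Let $b$ be the rank of $H$, and let $v$ generate $\det H$. For finite $S$, the module $M_S$ is projective by Theorem~\ref{thm-smooth}. The maps $\phi_m$ identify $M_S\otimes\Q$ with $\prod_{m\in S}H\otimes\Q$. Since $\W_S(R)$ is torsion-free, $M_S$ has constant rank $b$. We may assume $b>0$.

\emph{Step 1: The determinant.} For $p\nmid N$, let $\varphi_p$ be the Frobenius of $H\otimes\Z_p=H^i_{crys}(X_{\F_p}/\Z_p)$, and put $\lambda(p)=\det\varphi_p$. The characteristic polynomial of $\varphi_p$ equals the $\ell$-adic one; see \cite{KM}, and \cite[\S1]{Su} for proper varieties. By \cite[Corollaire~3.3.9]{De} it has integer coefficients, and its roots have absolute value $p^{i/2}$. So $\lambda(p)$ is a power of $p$ up to sign. Put $\lambda(p)=1$ for $p\mid N$, and extend $\lambda$ to a completely multiplicative function. For finite $S$, set
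$$
v_S=(\lambda(m)v)_{m\in S}\in\det M_S\otimes\Q.
$$

We claim that $v_S$ is a basis of $\det M_S$. This can be checked after tensoring with $\Z_p$, for $p\nmid N$. Under (B), the components of $v_S$ are $\lambda(m)v_{(S/m)_p}$ with $p\nmid m$, and these $\lambda(m)$ are $p$-adic units. So we may assume $S=\{1,p,\dots,p^{n-1}\}$. Apply (D) over $\Z/p^j$, together with crystalline base change \cite[\S7]{BO} along the map $\Z_p\to W_n(\Z/p^j)$, which commutes with Frobenius. In the limit over $j$ we get
$$
M_S\otimes\Z_p\cong(H\otimes\Z_p)\otimes_{\Z_p}W_n(\Z_p).
$$
These isomorphisms are compatible with restriction, and they take $\phi_p$ to $\varphi_p\otimes F_p$. The basis $v\otimes1$ of the determinant therefore has components $\lambda(p)^sv$, so it equals $v_S$. This proves the claim.

\emph{Step 2: Lifting a basis.} Let $S$ be finite, let $n=\max S>1$, and put $T=S\setminus\{n\}$. We show that a basis of $M_T$ with determinant $v_T$ lifts to a basis of $M_S$ with determinant $v_S$.

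The surjection $gh_n:\W_S(R)\to R$ maps the kernel $V_n(R)$ of $\W_S(R)\to\W_T(R)$ bijectively onto $nR$. Hence
$$
\W_S(R)=\W_T(R)\times_{R/n}R,\qquad M_S=M_T\times_{M'/n}M',
$$
where $M'=M_S\otimes_{\W_S(R),gh_n}R$. The $R$-module $M'$ is free. Choose a basis whose determinant is the image of $v_S$. In $M'/n$ it differs from the given basis of $M_T$ by an element of $SL_b(R/n)$. As $R/n$ is finite, this element is a product of elementary matrices, so it lifts to $SL_b(R)$. We may thus assume that the two bases agree in $M'/n$. They then glue to the required basis of $M_S$.

For arbitrary $S$ we obtain compatible bases of the $M_{S(j)}$, hence a basis of their limit $M_S$.
\end{proof}

\section{Poincar\'e duality}

In this section $R$ and $S$ are arbitrary, and $X/R$ is smooth and proper of pure relative dimension $d$. We write $\Lambda=\W_S(R)$ and $K(-)=K_S(-/R)$.

\subsection{The class of the diagonal}

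\subsubsection{}\label{section-dR-facts}
For smooth proper schemes over an algebraically closed field, we use the following standard properties of de Rham cohomology; see \cite[Chapters~VI, VII]{Be} and \cite[Tag~0FK4]{St}.
\begin{enumerate}
\item Poincar\'e duality holds. The trace $\int$ is compatible with products of schemes and with pull-back along a blow-up with smooth centre.
\item If $E\subset Z$ is a smooth divisor, then $\int_Zc_1(\OO(E))\,z=\int_Ez|_E$.
\item If $E\to X$ is the projective bundle of a vector bundle of rank $d$, and $\xi=c_1(\OO(1))$, then $1,\xi,\dots,\xi^{d-1}$ is a basis of $H^*_{dR}(E)$ over $H^*_{dR}(X)$, and $\int_E\xi^{d-1}a=\int_Xa$.
\item For the blow-up $\tilde Y\to Y$ with smooth centre $X$ and exceptional divisor $E$, there is a long exact sequence
$$
\dots\to H^i_{dR}(Y)\to H^i_{dR}(\tilde Y)\oplus H^i_{dR}(X)\to H^i_{dR}(E)\to\cdots.
$$
\end{enumerate}

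\subsubsection{}
The homomorphism $u\mapsto[u]^{-1}d[u]$ from $\OO^\times$ to closed de Rham-Witt forms defines first Chern classes in $H^2_{dRW}$. They commute with base change in $R$ and $S$, and $\phi_nc_1=nc_1$.

Suppose $d\geq1$. Let $Y=X\times_RX$, and let $\pi:\tilde Y\to Y$ be the blow-up of the diagonal $\Delta$, with exceptional divisor $E$. The scheme $\tilde Y$ is smooth and proper over $R$, and its formation commutes with base change. Let $q:\tilde Y\to X$ be $\pi$ followed by the first projection, and set $\xi=c_1(\OO(-E))$.

\begin{lemma}\label{lemma-blowup}
The morphism
$$
(\pi^*,\xi q^*,\dots,\xi^{d-1}q^*):K(Y)\oplus\bigoplus_{j=1}^{d-1}K(X)[-2j]\to K(\tilde Y)
$$
is an isomorphism.
\end{lemma}
\begin{proof}
At a ghost point $(m,k)$, the class $\xi$ becomes $m\xi$, and $m$ is a unit. By Corollaries~\ref{cor-fibres} and~\ref{cor-kunneth}(i), it suffices to treat de Rham cohomology over $k$. By \ref{section-dR-facts}(3), the sum of $\bigoplus_{j=1}^{d-1}\xi^jq^*H^*_{dR}(X)$ and $H^*_{dR}(X)$ maps isomorphically onto $H^*_{dR}(E)$. This splits the sequence in \ref{section-dR-facts}(4), and the assertion follows.
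\end{proof}

\begin{definition}
For $d\geq1$, we define $\delta\in H^{2d}(K(Y))$ by the unique decomposition
\begin{equation}\label{eq-delta}
-\xi^d=\pi^*\delta+\sum_{j=1}^{d-1}\xi^jq^*a_j,\qquad a_j\in H^{2d-2j}(K(X)).
\end{equation}
For $d=0$ the diagonal is open and closed in $Y=X\times_RX$, and we let $\delta$ be the Teichm\"uller lift of its idempotent.
\end{definition}

By uniqueness in \eqref{eq-delta}, the class $\delta$ commutes with base change in $R$ and $S$, and
\begin{equation}\label{eq-phi-delta}
\phi_n\delta=n^d\delta.
\end{equation}
Both statements are clear for $d=0$. By Corollary~\ref{cor-kunneth}(ii), we may regard $\delta$ as a class in $K(X)\Lt_\Lambda K(X)$.

\begin{proposition}\label{prop-delta}
Contraction with $\delta$, that is $f\mapsto(f\otimes\id)(\delta)$, is an isomorphism
$$
R\Hom_\Lambda(K(X),\Lambda)[-2d]\xr{\cong}K(X).
$$
If $R$ is an algebraically closed field and $S=\{1\}$, it maps $\int_X$ to $1$.
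\end{proposition}
\begin{proof}
By \eqref{eq-phi-delta}, the fibre of $\delta$ at a ghost point $(m,k)$ is $m^d$ times the class $\delta$ of $X_k$ in de Rham cohomology. By Corollary~\ref{cor-kunneth}(i), we may therefore assume $R=k$ and $S=\{1\}$. We claim that
\begin{equation}\label{eq-diagonal}
\int_Y\delta\,b=\int_X\Delta^*b\qquad\text{for all }b\in H^{2d}_{dR}(Y).
\end{equation}
This is clear for $d=0$. For $d\geq1$, multiply \eqref{eq-delta} by $\pi^*b$ and integrate over $\tilde Y$. By \ref{section-dR-facts}, the left hand side gives $\int_E\xi^{d-1}\Delta^*b=\int_X\Delta^*b$, and the first term on the right gives $\int_Y\delta\,b$. The $j$-th term of the sum gives $-\int_E\xi^{j-1}a_j\Delta^*b$. This is zero, because $a_j\Delta^*b$ is a class on $X$ of degree $>2d$.

Now take $b=u\otimes v$ in \eqref{eq-diagonal}. It shows that Poincar\'e duality on $X$ takes the tensor $\delta$, up to the usual signs, to the pairing $(u,v)\mapsto\int_Xuv$. So $\delta$ is non-degenerate. The case $u=1$ gives $(\int_X\otimes\id)(\delta)=1$.
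\end{proof}

\subsection{Proof of Poincar\'e duality}

By Proposition~\ref{prop-delta}, there is a unique morphism $\Tr:K(X)\to\Lambda[-2d]$ in the derived category with
$$
(\Tr\otimes\id)(\delta)=1\in H^0(K(X)).
$$

\begin{thm}\label{thm-duality}
The trace has the following properties.
\begin{itemize}
\item[(i)] It commutes with base change in $R$ and $S$.
\item[(ii)] The pairing $\Tr(x\cdot y)$ induces an isomorphism
$$
K(X)\xr{\cong}R\Hom_\Lambda(K(X),\Lambda)[-2d].
$$
In particular, under the equivalent conditions of Theorem~\ref{thm-flat},
$$
H^i_{dRW}(X/\W_S(R))\xr{\cong}\Hom_{\W_S(R)}\bigl(H^{2d-i}_{dRW}(X/\W_S(R)),\W_S(R)\bigr).
$$
\item[(iii)] For $n\in S$ and $x\in H^{2d}_{dRW}(X/\W_S(R))$, we have $\Tr(\phi_nx)=n^dF_n\Tr(x)$.
\end{itemize}
\end{thm}
\begin{proof}
Statement (i) follows from the same property of $\delta$.

For (ii). By Proposition~\ref{prop-delta} and \eqref{eq-phi-delta}, the fibre of $\Tr$ at a ghost point $(m,k)$ is $m^{-d}\int_{X_k}$. So the fibre of the pairing is a non-zero multiple of the Poincar\'e pairing of $X_k$. Apply Corollary~\ref{cor-kunneth}(i).

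For (iii). By (i) we may assume that $S$ is finite. Put
$$
K'=K_S(X/R)\Lt_{\Lambda,F_n}\W_{S/n}(R),\qquad K''=K_{S/n}(X/R),
$$
and let $\Phi:K'\to K''$ be the linearization of $\phi_n$.

We first show that $H^0(\Phi)$ is bijective. The $R$-algebra $B=H^0(X,\OO_X)$ is finite \'etale, and its formation commutes with base change. By (A) we have $K(\Spec B)=\W_S(B)$, which is a finitely generated projective module by Theorem~\ref{thm-main}. The map $\W_S(B)\to K(X)$ induces an isomorphism on $H^0$ of every fibre. Its cone is thus perfect of amplitude $[1,2d]$. It follows that
$$
H^0(K')=\W_S(B)\otimes_{\Lambda,F_n}\W_{S/n}(R),
$$
and in the same way $H^0(K'')=\W_{S/n}(B)$. So $H^0(\Phi)$ is bijective by (A).

Let $\delta'$ and $\Tr'$ be the base changes of $\delta$ and $\Tr$ along $F_n$. Let $\delta''$ and $\Tr''$ be the class and the trace for $S/n$. By \eqref{eq-phi-delta}, $(\Phi\otimes\Phi)(\delta')=n^d\delta''$. Hence $u=(\Tr''\Phi\otimes\id)(\delta')\in H^0(K')$ satisfies
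$$
\Phi(u)=(\Tr''\otimes\id)(n^d\delta'')=n^d=\Phi(n^d).
$$
Thus $u=n^d=(n^d\Tr'\otimes\id)(\delta')$. Contraction with $\delta'$ is an isomorphism by Proposition~\ref{prop-delta}, so $\Tr''\circ\Phi=n^d\Tr'$.
\end{proof}

\end{document}
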